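\documentclass[a4paper, twoside, notitlepage, 12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\title[Recovering the whole Hilbert scheme]{Recovering the whole Hilbert scheme and the equations of its good component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\good}{\mathrm{G}^n_{X/S}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\ra}{\longrightarrow}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\CalD}{\mathscr{D}}
\newcommand{\CalE}{\mathscr{E}}
\newcommand{\CalK}{\mathscr{K}}
\newcommand{\CalL}{\mathscr{L}}
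\newcommand{\CalM}{\mathscr{M}}
\newcommand{\CalO}{\mathscr{O}}
\newcommand{\CalP}{\mathscr{P}}
\newcommand{\CalQ}{\mathscr{Q}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
For a separated map $X\to S$ of algebraic spaces, Ekedahl and Skjelnes obtained the good component of the Hilbert scheme of $n$ points by blowing up the $n$'th divided power product. We show that the entire Hilbert scheme, and any Quot scheme of points, is the projective spectrum of an explicit quadratic algebra over that product.

We then determine the ideal of the blow-up inside this space. If $X\to S$ is smooth of relative dimension $d$, and $S$ is flat over the integers or over a field, it is the annihilator of the $d$'th power of the discriminant, for every $n$. Over a field the same power lies in the conductor of the good component and kills its lower local cohomology.
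\end{abstract}

\maketitle

The good component $\good$ of the Hilbert scheme $\Hilb^n_{X/S}$ is the schematic closure of the locus of $n$ distinct points. Extending a theorem of Haiman on the affine plane (\cite{haiman_catalan}), Ekedahl and Skjelnes (\cite{ES}) proved that for any separated $X\to S$ it is the blow-up of the divided power product $\Gamma^n_{X/S}$ in an explicit ideal, the ideal of norms. Rydh and Skjelnes (\cite{RS}) later constructed the same space directly from its universal property. The theorem leaves two things undetermined. It does not see the rest of the Hilbert scheme, which is in general reducible (\cite{iarrobino}), and it does not give the equations of the good component inside the Hilbert scheme. This article supplies both.

For the first we replace the ideal by a module. If $F$ is an $A$-algebra then $\wedge^n_AF$ is a module over $\Gamma^n_AF$. Dividing its symmetric algebra by the Pl\"ucker relations gives an algebra $\CalP$, and we show in Theorem (\ref{whole}) that
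$$\Hilb^n_{X/S}=\Proj(\CalP)$$
for every separated $X\to S$. The same holds for the Quot scheme of any quasi-coherent sheaf. Unlike the blow-up, $\CalP$ commutes with arbitrary base change. The Rees algebra of the ideal of norms is a quotient of the even part of $\CalP$, and the theorem of Ekedahl and Skjelnes follows. Equations for Hilbert schemes in Grassmannians, including quadratic ones, are known (\cite{HS}, \cite{ABM}). Over $\Gamma^n_{X/S}$ it turns out that the Pl\"ucker relations need only be supplemented by linear ones.

The second question is the harder one. Let $\CalD$ be the discriminant ideal of the universal family. By definition the ideal of $\good$ is the union of the annihilators of all the powers of $\CalD$. Over a Noetherian base this union is locally attained, but at an unknown stage that could depend on $n$. Our main result, Theorem (\ref{main}), is that for $X\to S$ smooth of relative dimension $d$, with $S$ flat over $\ZZ$ or over a field,
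$$\good=V\big(\Ann(\CalD^{d})\big)\quad\text{for all } n.$$
It follows that a finite algebra with $d$ generators is smoothable if and only if it has one infinitesimal deformation whose discriminant has non-zero $d$'th power. We know of no earlier bound independent of $n$. For $d\geq3$ the best exponent valid for all $n$ lies between $1$ and $d$, and we have not been able to determine it.

The proof also bounds the singularities of the good component. Haiman conjectured that its isospectral cover is normal and Cohen--Macaulay in all dimensions (\cite[Conjecture 5.2.1]{haiman_polygraphs}). Ercan has disproved the normality for every $d\geq3$ (\cite{ercan}), and Ga\l\k{a}zka and Micha\l ek have shown that the good component need not be Gorenstein (\cite{GM}). In the positive direction we prove, over any field and for all $n$, that the good component is normal and Cohen--Macaulay up to modules killed by $\CalD^d$ (Theorem (\ref{singularities})).

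The method is modelled on proofs of the Brian\c{c}on--Skoda theorem in which a Koszul complex on a blow-up is pushed down to a regular base. This goes back to Lipman and Teissier (\cite{LT}), and was put in derived form by Ma, McDonald, R.G. and Schwede (\cite{MMRS}). Such an argument normally costs one power for each step of the complex, and our complex has length growing with $n$. The new point is that the complex can be cut off after $d$ steps separately at each of the $n$ points, and that the product of the denominators belonging to the $n$ points divides a single discriminant.

The article is organised as follows. Sections 1 and 2 introduce $\CalP$ and treat affine $X$, and Section 3 does the patching. The technical core is in Sections 4 and 5, where we bound the denominators and carry out the truncation. In Section 6 we deduce the equations, apply the result to smoothability and to singularities, and discuss the hypotheses.

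\section{Divided powers and exterior powers}

We recall what we need from \cite[Sections 1--3]{ES}, and let the divided powers act on exterior powers. Rings are commutative and $n\geq1$ is fixed.

\subsection{Notation}\label{notation}
Let $F$ be an $A$-algebra. Write $\Gamma=\Gamma^n_AF$ for the target of the universal multiplicative polynomial law $\gamma^n$ of degree $n$, and $\T=\T^n_AF$ for the $n$-fold tensor product. The image of $f\in F$ under the $i$'th co-projection $F\to\T$ is $f_{[i]}$. There is a homomorphism $\Gamma\to\T$ taking $\gamma^n(f)$ to $f\otimes\dots\otimes f$. Its image consists of symmetric tensors, and it is an isomorphism onto the ring of symmetric tensors when $F$ is flat. The ring $\T$ is integral over $\Gamma$, since $f_{[i]}$ is a root of the image of the monic polynomial $\gamma^n(s-f)\in\Gamma[s]$.

As an $A$-module $\Gamma$ is spanned by the coefficients of the elements $\gamma^n(f)$ with $f\in F[s_1,\dots,s_k]$, $k\geq 0$. We let $\p(f)\in\Gamma$ be the coefficient of $s$ in $\gamma^n(1+sf)$. It maps to $f_{[1]}+\dots+f_{[n]}$.

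For an $F$-module $M$ the tensor power $\T^n_AM$ is a $\T$-module, and so a $\Gamma$-module. The following action is familiar in the case of a polynomial ring (cf.\ \cite{LaT}).

\begin{lem}\label{action}
The kernel of $\T^n_AM\to\wedge^n_AM$ is a $\Gamma$-submodule. For the resulting $\Gamma$-module structure on $\wedge^n_AM$, the antisymmetrisation $\nu\colon\wedge^n_AM\to\T^n_AM$ is $\Gamma$-linear.
\end{lem}

\begin{proof}
For $f\in F[s_1,\dots,s_k]$, multiplication by $f\otimes\dots\otimes f$ preserves the tensors with two equal entries in $M[s_1,\dots,s_k]$. Taking coefficients gives the first claim. The second holds because symmetric tensors commute with permutations of the factors.
\end{proof}

\subsection{The norm of a module}\label{norm}
Let $B$ be an $A$-algebra and $E$ an $F\otimes_AB$-module that is locally free of rank $n$ over $B$. The determinant defines a homomorphism $\sigma_E\colon\Gamma\to B$. Since $\gamma^n(f)$ acts on $\wedge^n_BE$ as $\det(f|E)$, taking coefficients shows that $\Gamma$ acts on $\wedge^n_BE$ through $\sigma_E$. We have $\sigma_E(\p(f))=\tr(f|E)$.

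\subsection{The ideal of norms}\label{normideal}
For $n$-tuples $x$ and $y$ in $F$ put
$$\nu(x)=\det\big((x_k)_{[i]}\big)\in\T\qquad\text{and}\qquad\delta(x,y)=\det\big(\p(x_ky_l)\big)\in\Gamma .$$
The elements $\delta(x,y)$ generate the ideal of norms $I\subseteq\Gamma$, and $\Delta\subseteq\Spec(\Gamma)$ is the corresponding closed subscheme. By \cite[Sections 2 and 3]{ES} the element $\delta(x,y)$ maps to $\nu(x)\nu(y)$ in $\T$, and $\delta(x,y)^2=\delta(x,x)\delta(y,y)$. If $E$ is a quotient algebra of $F\otimes_AB$ with basis $x$, then $\sigma_E(I)B$ is generated by the discriminant $\sigma_E(\delta(x,x))$.

\section{The Pl\"ucker algebra}

In this section we recover the Hilbert and Quot schemes of an affine scheme.

\begin{defn}
Let $M$ be an $F$-module, and write $[x_1,\dots,x_n]$ for $x_1\wedge\dots\wedge x_n$. The \emph{Pl\"ucker algebra} $\CalP(M)$ is the quotient of $\Sym_\Gamma(\wedge^n_AM)$ by the relations
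\begin{equation}\label{plucker}
\sum_{i=0}^n(-1)^i[x_0,\dots,\widehat{x_i},\dots,x_n]\cdot[x_i,y_2,\dots,y_n]=0,
\end{equation}
with all $x_i$ and $y_j$ in $M$.
\end{defn}

The relations are multilinear, so $\CalP(M)$ commutes with base change in $A$. The next lemma is the classical description of the Grassmannian. We include the proof since we make no finiteness assumption.

\begin{lem}\label{grass}
Let $N$ be a $B$-module and $\lambda\colon\wedge^nN\to L$ a surjection onto an invertible module. Then $\lambda$ satisfies (\ref{plucker}) if and only if it is isomorphic to $\wedge^nq$ for a locally free quotient $q\colon N\to E$ of rank $n$. In that case $\ker q$ consists of the $z$ with $\lambda(z\wedge-)=0$.
\end{lem}

\begin{proof}
The left side of (\ref{plucker}) is alternating in $x_0,\dots,x_n$, so it vanishes for $\wedge^nq$. The description of $\ker q$ is clear, and makes the converse a local question. Assume then that $L=B$ and $\lambda(e_1,\dots,e_n)=1$. Let the $k$'th coordinate of $q(x)\in B^n$ be the value of $\lambda$ on $e$ with $e_k$ replaced by $x$. Then $q(e_1),\dots,q(e_n)$ is the standard basis. Relation (\ref{plucker}) for $x,e_1,\dots,e_n$ reads $\lambda(x\wedge-)=\sum_kq(x)_k\lambda(e_k\wedge-)$. Hence $\lambda$ factors through $\wedge^nq$.
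\end{proof}

\subsection{The Quot functor}
For an $A$-algebra $B$, let $\Quot^n_M(B)$ be the set of $F\otimes_AB$-module quotients $q\colon M\otimes_AB\to E$ with $E$ locally free of rank $n$ over $B$. This functor is representable (\cite{GLS}), although we shall not use that. For $M=F$ it is the Hilbert functor.

\begin{thm}\label{affine}
Sending $q\colon M\otimes_AB\to E$ to the pair $(\sigma_E,\wedge^nq)$ gives an isomorphism $\Quot^n_M\to\Proj(\CalP(M))$.
\end{thm}

\begin{proof}
By Lemma (\ref{grass}), a $B$-point of $\Proj(\CalP(M))$ consists of a homomorphism $\sigma\colon\Gamma\to B$ and a locally free $B$-module quotient $q\colon M\otimes_AB\to E$ of rank $n$, such that $\lambda=\wedge^nq$ satisfies
\begin{equation}\label{eigen}
\lambda(\gamma\omega)=\sigma(\gamma)\lambda(\omega)\qquad\text{for }\gamma\in\Gamma\text{ and }\omega\in\wedge^n_B(M\otimes_AB).
\end{equation}
If $\ker q$ is an $F$-submodule, then by (\ref{norm}) this holds for $\sigma=\sigma_E$, and for no other $\sigma$.

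It remains to see that (\ref{eigen}) forces $\ker q$ to be an $F$-submodule. Take $z\in\ker q$ and $f\in F$, and apply (\ref{eigen}) with $\gamma=\p(f)$ and $\omega=z\wedge x_2\wedge\dots\wedge x_n$. The right side is zero. The left side is a sum of $n$ terms, and all but the first contain the factor $z$. So $\lambda(fz\wedge x_2\wedge\dots\wedge x_n)=0$ for all $x_2,\dots,x_n$, which means that $fz\in\ker q$.
\end{proof}

The affine case of the theorem of Ekedahl and Skjelnes is contained in this.

\begin{prop}\label{rees}
There is a surjection of graded $\Gamma$-algebras
$$\beta\colon\bigoplus_{m\geq0}\CalP(F)_{2m}\ra\bigoplus_{m\geq0}I^m$$
taking $[x]\cdot[y]$ to $\delta(x,y)$. It identifies the blow-up of $\Spec(\Gamma)$ along $\Delta$ with the good component.
\end{prop}

\begin{proof}
Suppose first that $A=\ZZ$ and that $F$ is a polynomial ring. Then $\nu\colon\wedge^nF\to\T$ is injective and $\Gamma$-linear, and its values on $n$-tuples are determinants, so they satisfy (\ref{plucker}). A product of an even number of these is symmetric and thus lies in $\Gamma$. This gives $\beta$, and also the identity
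\begin{equation}\label{cyclic}
\delta(x,x)[y]=\delta(x,y)[x].
\end{equation}
By base change we get both for polynomial rings over any $A$. They pass to a quotient $F/\mathfrak a$. Indeed $\CalP(F/\mathfrak a)$ is obtained from $\CalP(F)\otimes_\Gamma\Gamma^n_A(F/\mathfrak a)$ by killing the $[x]$ with $x_1\in\mathfrak a$, and for such $x$ every $\delta(x,y)$ vanishes in $\Gamma^n_A(F/\mathfrak a)$.

After inverting $\delta(x,x)$, the module $\CalP(F)_{2m}$ is generated by $[x]^{2m}$, by (\ref{cyclic}), and $\beta$ sends this element to a unit. So the blow-up is a closed subscheme of the Hilbert scheme that agrees with it over the complement of $\Delta$. The inverse image of that complement is the \'etale locus, by (\ref{normideal}), and it is schematically dense in the blow-up.
\end{proof}

\section{The whole Hilbert scheme}

Let $X\to S$ be a separated map of algebraic spaces and $\CalM$ a quasi-coherent sheaf on $X$. Until Theorem (\ref{whole}) we take $S=\Spec(A)$ to be affine.

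\subsection{\'Etale charts}\label{charts}
We use the following facts about the algebraic space $\Gamma^n_{X/S}$, due to Rydh (\cite{rydh}, see also \cite[Section 7]{ES}). It commutes with base change, and it equals $\Spec(\Gamma^n_AF)$ for $X=\Spec(F)$. Its geometric points are the effective zero-cycles of degree $n$, and the points of $X^n_S$ above a cycle are its orderings. For an \'etale map $U\to X$ with $U$ affine, the cycles whose support maps injectively to $X$ form an open subset $\Omega_{U\to X}\subseteq\Gamma^n_{U/S}$. The maps $\Omega_{U\to X}\to\Gamma^n_{X/S}$ form an \'etale cover, and the fibre product of those for $U$ and $V$ is $\Omega_{U\times_XV\to X}$.

\begin{lem}\label{descent}
Let $F\to F'$ be \'etale, let $M$ be an $F$-module, and put $M'=M\otimes_FF'$ and $\Gamma'=\Gamma^n_AF'$. Then $\CalP(M)\otimes_\Gamma\Gamma'\to\CalP(M')$ is an isomorphism over $\Omega=\Omega_{\Spec(F')\to\Spec(F)}$.
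\end{lem}

\begin{proof}
Let $\Spec(B)\subseteq\Omega$ be open, and put $\T'=\T^n_AF'$. Both $\T\otimes_\Gamma B$ and $\T'\otimes_{\Gamma'}B$ are \'etale over $\T$. The map between their spectra is bijective on geometric points, since a cycle in $\Omega$ has the same orderings as its image. The two rings are therefore equal, and so are the modules $\T^n_AM\otimes_\Gamma B$ and $\T^n_AM'\otimes_{\Gamma'}B$. Call this module $N$.

The algebras $\CalP(M)\otimes_\Gamma B$ and $\CalP(M')\otimes_{\Gamma'}B$ are both quotients of $\Sym_B(N)$, by the tensors with a repeated entry and by the relations (\ref{plucker}). The entries are taken from $M\otimes_AB$ in the first case and from $M'\otimes_AB$ in the second. By symmetry the $n$ co-projections $F'\otimes_AB\to\T'\otimes_{\Gamma'}B$ have the same kernel $\mathfrak c$, and a tensor with an entry in $\mathfrak c(M'\otimes_AB)$ is zero in $N$. So the two sets of relations coincide, provided that
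$$F\otimes_AB\ra C=(F'\otimes_AB)/\mathfrak c$$
is surjective.

The ring $C$ is a subring of $\T'\otimes_{\Gamma'}B$, which is integral over $B$. Thus $C$ is integral over $B$, and its geometric points lie in the supports of cycles in $\Omega$. It follows that $\Spec(C)\to\Spec(F\otimes_AB)$ is finite, unramified and universally injective. Such a map is a closed immersion.
\end{proof}

\subsection{The sheaf of Pl\"ucker algebras}
The algebra $\CalP(M)$ is functorial in the pair $(F,M)$. By the lemma, the algebras $\CalP(\CalM(U))$ restricted to the sets $\Omega_{U\to X}$ therefore descend to a quasi-coherent graded algebra $\CalP(\CalM)$ on $\Gamma^n_{X/S}$. It commutes with base change, and hence is defined over any algebraic space $S$.

\subsection{Quot spaces}
For an $S$-scheme $T$, let $\Quot^n_{\CalM}(T)$ be the set of quasi-coherent quotients $\CalQ$ of $\CalM_T$ that come from a closed subspace $Z\subseteq X_T$ affine over $T$, and whose direct image on $T$ is locally free of rank $n$. We always take $Z$ to be the schematic support. It is integral over $T$ by the Cayley--Hamilton theorem. The functor is an \'etale sheaf, and $\Quot^n_{\CalO_X}=\Hilb^n_{X/S}$.

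For $U\to X$ \'etale with $U$ affine, let $Q_U\subseteq\Quot^n_{\CalM(U)}$ be the inverse image of $\Omega_{U\to X}$. At a geometric point, the norm (\ref{norm}) of $\CalQ$ is its support counted with lengths, as one sees from a composition series. So $Q_U$ is the locus where the support maps injectively to $X$.

\begin{lem}\label{quotcover}
Direct image defines maps $Q_U\to\Quot^n_\CalM$. Together they form a surjection of \'etale sheaves, and $Q_U\times_{\Quot^n_\CalM}Q_V=Q_{U\times_XV}$.
\end{lem}

\begin{proof}
Let $Z\subseteq U_T$ be the support of a point of $Q_U(T)$. The map $Z\to X_T$ is integral because $X$ is separated. It is also unramified and universally injective, hence a closed immersion. This gives the maps. It also shows that the liftings to $Q_U$ of a point $\CalQ$ of $\Quot^n_\CalM(T)$, with support $Z$, correspond to the liftings of $Z\to X$ to $U$. The formula for the fibre product follows.

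Over a strict Henselisation of $T$, the scheme $Z$ is a finite disjoint union of strictly Henselian local schemes, so it lifts to some affine $U$. As $U\to X$ is locally of finite presentation, the lifting is defined over an \'etale neighbourhood.
\end{proof}

\begin{thm}\label{whole}
Let $X\to S$ be a separated map of algebraic spaces and $\CalM$ a quasi-coherent sheaf on $X$. There is a canonical isomorphism
$$\Quot^n_\CalM\simeq\Proj\big(\CalP(\CalM)\big),$$
where the projective spectrum is taken over $\Gamma^n_{X/S}$, and it commutes with arbitrary base change in $S$. In particular $\Hilb^n_{X/S}=\Proj(\CalP(\CalO_X))$. The even part of $\CalP(\CalO_X)$ surjects onto the Rees algebra of the ideal of norms, and this identifies the blow-up with $\good$.
\end{thm}

\begin{proof}
Let $S$ be affine. Theorem (\ref{affine}) identifies $Q_U$, functorially in $U$, with the pull-back of $\Proj(\CalP(\CalM))$ to $\Omega_{U\to X}$. By (\ref{charts}) and Lemma (\ref{quotcover}), both sides are then the quotient of the equivalence relation $\coprod Q_{U\times_XV}\rightrightarrows\coprod Q_U$. All the constructions commute with base change, so the isomorphisms glue over a general $S$. The maps $\beta$ of Proposition (\ref{rees}) are functorial, so they glue as well, and the last assertion can be checked on the charts.
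\end{proof}

\section{Denominators of the idempotents}

In this section and the next, $A$ is either $\ZZ$ or a field, and $F=A[t_1,\dots,t_d]$ with $d\geq1$. Thus $\T$ is a polynomial ring over $A$.

\subsection{Notation}\label{chart}
Fix distinct monomials $e=e_1,\dots,e_n$, and let $\Spec(B)=D_+([e])$ be the open subscheme of the Hilbert scheme where they form a basis. Such open sets cover the Hilbert scheme. Let $E$ be the universal quotient of $F\otimes_AB$, and put
$$\nu=\nu(e)\in\T\qquad\text{and}\qquad\delta=\det\big(\tr(e_ke_l|E)\big)\in B.$$
Note that $\nu\neq0$. List the element $1$ and the products $t_ae_k$ as $f_1,\dots,f_r$. Let $P=A[y_{kj}]$ be the polynomial ring in $nr$ variables, and put
$$g_j=f_j-\sum_{k=1}^ny_{kj}e_k\in F\otimes_AP.$$
We make $B$ a $P$-algebra by sending the $y_{kj}$ to the coordinates of $f_j$ in the basis $e$ of $E$.

\begin{lem}\label{border}
Let $B'$ be a $P$-algebra and $E'$ a $B'$-point of the Hilbert scheme. The $g_j$ vanish in $E'$ if and only if $e$ is a basis of $E'$ and the images of the $y_{kj}$ are the coordinates of the $f_j$. Moreover, $P\to B$ is surjective.
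\end{lem}

\begin{proof}
If the $g_j$ vanish, the span of $e$ contains $1$ and is stable under each $t_a$. So it is all of $E'$, and $e$ is a basis. The rest of the first claim is clear. Let $B_0$ be the image of $P$ in $B$. The same argument shows that the $B_0$-span of $e$ in $E$ is a quotient algebra of $F\otimes_AB_0$. It is free with basis $e$ and induces $E$. By universality the identity of $B$ factors through $B_0$.
\end{proof}

\subsection{Admissible modifications}\label{admissible}
Let $\pi\colon W\to\Spec(\T)$ be proper and surjective, with $W$ integral. Let $\CalE$ be the image of the algebra homomorphism
$$F\otimes_A\CalO_W\ra\CalO_W^n,\qquad f\mapsto(f_{[1]},\dots,f_{[n]}).$$
Write $\epsilon_1,\dots,\epsilon_n$ for the standard idempotents of $\CalO_W^n$, and $\pr_1,\dots,\pr_n$ for the projections. Since $\nu\neq0$, the $\epsilon_i$ are rational sections of $\CalE$. We call $W$ \emph{admissible} if $\CalE$ is locally free and each of the $n$ fractional ideals
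$$\mathfrak a_i=\{\xi(\epsilon_i)\mid\xi\in\CalE^\vee\}$$
is invertible.

Admissible schemes exist. First blow up the ideal generated by all the $\nu(x)$. Where $\nu(x)$ generates this ideal, $x$ is a basis of $\CalE$ by Cramer's rule. Then blow up the ideals $\nu\mathfrak a_i$. An integral scheme that is proper and surjective over an admissible one is again admissible, as $\CalE$ and the $\mathfrak a_i$ pull back.

An admissible $W$ is flat over $A$, and $\CalE$ defines a map from $W$ to the Hilbert scheme. This map is proper, since it is a map over $\Spec(\Gamma)$, over which $W$ is proper and the Hilbert scheme is separated. Let $W_e$ be the inverse image of $\Spec(B)$. It contains the generic point of $W$, and $\delta$ pulls back to $\nu^2$ on it.

The following estimate is a form of the classical bound for the conductor of an order in terms of its discriminant.

\begin{prop}\label{denominators}
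Let $W$ be admissible, and write locally $\mathfrak a_i=c_i^{-1}\CalO_W$. Then the $c_i$ are regular functions, each $c_i$ divides $\nu$, and the product $c_1\cdots c_n$ divides $\nu^2$.
\end{prop}

\begin{proof}
We have $1=\pr_i(\epsilon_i)\in\mathfrak a_i$, so $c_i$ is regular. By Cramer's rule $\nu\epsilon_i$ is a section of $\CalE$, so $c_i$ divides $\nu$.

Let $\xi=\sum_\alpha s_\alpha\xi_\alpha$, where the $\xi_\alpha$ are a local basis of $\CalE^\vee$ and the $s_\alpha$ are indeterminates. We have $\xi(e_ke_l)=\sum_i(e_k)_{[i]}\,\xi(\epsilon_i)\,(e_l)_{[i]}$, and hence
\begin{equation}\label{gram}
\det\big(\xi(e_ke_l)\big)=\nu^2\prod_{i=1}^n\xi(\epsilon_i)=\frac{\nu^2}{c_1\cdots c_n}\prod_{i=1}^nc_i\xi(\epsilon_i).
\end{equation}
The left side has regular coefficients, because the $e_ke_l$ are sections of $\CalE$. Each linear form $c_i\xi(\epsilon_i)$ has regular coefficients and is non-zero over every residue field of $W$. The same then holds for their product, which thus locally has a unit among its coefficients. Comparing that coefficient on the two sides of (\ref{gram}) gives the result.
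\end{proof}

\section{A truncated Koszul complex}

We keep the notation of Section 4, fix an admissible $W$, and put $Y=W\times_A\Spec(P)$. This is an integral scheme. We regard $W_e$ as a subscheme of $Y$, through the graph of $W_e\to\Spec(B)\to\Spec(P)$.

\subsection{Two Koszul complexes}
Let $u_1,\dots,u_r$ be the basis of $A^r$. On $Y$ consider the Koszul complex
$$\CalL=\wedge^\bullet(\CalE^\vee\otimes_A A^r),\qquad\partial(\xi\otimes u_j)=\xi(g_j).$$
Let $\CalK\subseteq\CalL$ be the Koszul complex on the $nr$ elements $\pr_i\otimes u_j$, whose boundaries are the $(g_j)_{[i]}$. The two complexes agree after inverting $\nu$.

Counting, for each $i$, the factors that involve $\pr_i$ gives a grading
$$\CalK=\bigoplus_{m\in\mathbf N^n}\CalK_m .$$
We have $\partial=\partial_1+\dots+\partial_n$, where $\partial_i$ lowers $m_i$ by one. A section $x$ of $\CalL$ has components $x_m$ in $\CalK_m[1/\nu]$. Since $\xi=\sum_i\xi(\epsilon_i)\pr_i$, we have $\CalE^\vee\subseteq\bigoplus_i\mathfrak a_i\pr_i$, and therefore
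\begin{equation}\label{components}
c_1^{m_1}\cdots c_n^{m_n}\,x_m\in\CalK_m.
\end{equation}

\begin{lem}\label{graph}
The subscheme $W_e\subseteq Y$ is closed, and $\CalL$ is a resolution of $\CalO_{W_e}$.
\end{lem}

\begin{proof}
By Lemma (\ref{border}), the closed subscheme of $Y$ where the $g_j$ vanish in $\CalE$ is $W_e$. Outside it $\CalL$ is exact. Over $W_e\times_A\Spec(P)$ we may use the basis of $\CalE^\vee$ dual to $e$. Then $\CalL$ is the Koszul complex on the $nr$ elements $\bar y_{kj}-y_{kj}$, where $\bar y_{kj}$ is the pull-back of $y_{kj}$ to $W_e$. These form a regular sequence.
\end{proof}

\subsection{A short resolution}\label{short}
Let $C$ be the Koszul complex of the ring $F\otimes_AE=E[t_1,\dots,t_d]$ on the elements $t_a\otimes1-1\otimes t_a$. It is a resolution of $E$ \emph{of length $d$} by free $F\otimes_AB$-modules. Let $K$ be the Koszul complex of $F\otimes_AP$ on $g_1,\dots,g_r$. Its terms are free and the $g_j$ annihilate $E$. So there is an $F\otimes_AP$-linear map of complexes $\psi\colon K\to C$ with $\psi(1)=1$.

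Put $D=C\otimes_B\dots\otimes_BC$, with $n$ factors. This is a bounded complex of free $\T\otimes_AB$-modules, with a $\T\otimes_AB$-linear augmentation $D\to\T^n_BE$. The complex $\CalK$ is the pull-back to $Y$ of $K\otimes_P\dots\otimes_PK$. Hence the $n$'th tensor power of $\psi$ gives an $\CalO_Y$-linear map
$$\Psi\colon\CalK\ra\CalO_W\otimes_\T D.$$
It commutes with each $\partial_i$, and it kills $\CalK_m$ whenever some $m_i>d$.

\begin{lem}\label{truncation}
The formula
$$\Phi(x)=\sum_{0\leq m_1,\dots,m_n\leq d}\Psi\big(\nu^{2d+1}x_m\big)$$
defines an $\CalO_Y$-linear map of complexes $\Phi\colon\CalL\to\CalO_W\otimes_\T D$, with $\Phi(1)=\nu^{2d+1}\cdot1$.
\end{lem}

\begin{proof}
Let $m$ have all its entries between $0$ and $d$, and let $m+1_i$ be obtained from $m$ by increasing $m_i$ by one. By Proposition (\ref{denominators}), the element $c_i(c_1\cdots c_n)^d$ divides $\nu^{2d+1}$. So by (\ref{components}) both $\nu^{2d+1}x_m$ and $\nu^{2d+1}x_{m+1_i}$ lie in $\CalK$. In particular $\Phi$ is well defined. As $(\partial x)_m=\sum_i\partial_ix_{m+1_i}$, we get
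$$\Phi(\partial x)=\sum_{m}\sum_{i}\Psi\big(\partial_i(\nu^{2d+1}x_{m+1_i})\big)=\sum_{m}\sum_{i}\partial_i\Psi\big(\nu^{2d+1}x_{m+1_i}\big).$$
The terms with $m_i=d$ vanish by (\ref{short}). The remaining terms add up to $\partial\Phi(x)$.
\end{proof}

To return from $W$ to $\Spec(\T)$ we use the derived direct summand theorem.

\begin{thm}[Bhatt, {\cite[Theorem 1.2]{bhatt}}]\label{bhatt}
Let $R$ be a regular Noetherian ring and $W\to\Spec(R)$ a proper surjective map. Then $R\to\RG(W,\CalO_W)$ has a left inverse in the derived category of $R$.
\end{thm}

\begin{prop}\label{trace}
For every admissible $W$ there is a map
$$\mu\colon\RG(W_e,\CalO_{W_e})\ra B$$
in the derived category of $P$-modules that sends the section $1$ to $\delta^d$.
\end{prop}

\begin{proof}
Compute cohomology with a finite affine cover of $W$. The terms of the \v{C}ech complex of $\CalO_W$ are flat over $A$, and so they are Tor-independent of $\T\otimes_AB$ over $\T$. It follows that
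$$\RG(Y,\CalO_W\otimes_\T D)=\RG(W,\CalO_W)\otimes^{\mathrm L}_\T D.$$
Lemma (\ref{graph}), Lemma (\ref{truncation}) and Theorem (\ref{bhatt}) for $R=\T$ now give $P$-linear maps
$$\RG(W_e,\CalO_{W_e})\simeq\RG(Y,\CalL)\ra\RG(W,\CalO_W)\otimes^{\mathrm L}_\T D\ra D\ra\T^n_BE.$$
The first arrow takes $1$ to the image of $\nu^{2d+1}\cdot1\in D$. Hence the composite takes $1$ to the image of $\nu^{2d+1}$ in $\T^n_BE$.

The tensor $\nu^2$ is the image of $\delta(e,e)\in\Gamma$. By Lemma (\ref{action}) and (\ref{norm}), the ring $\Gamma$ acts on $\nu\in\T^n_BE$ through $\sigma_E$. Thus $\nu^{2d+1}=\delta^d\nu$ in $\T^n_BE$. The coefficient of $e_1\otimes\dots\otimes e_n$ in $\nu$ is $1$. Composing with the map $\T^n_BE\to B$ that extracts this coefficient gives $\mu$.
\end{proof}

\section{The equations of the good component}

\subsection{}
Let $\CalD$ be the discriminant ideal of the universal family on $\Hilb^n_{X/S}$. It is locally principal, and it is the extension of the ideal of norms. The ideal of $\good$ is $\bigcup_m\Ann(\CalD^m)$. Each of these annihilators commutes with flat base change.

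\begin{lem}\label{local}
Let $X\to S$ be smooth and separated of relative dimension $d\geq1$. Every point of $\Hilb^n_{X/S}$ has an \'etale neighbourhood that is also \'etale over $\Hilb^n_{\Aff^d_S/S}$, and on which the two universal families are isomorphic as finite schemes.
\end{lem}

\begin{proof}
Take a geometric point, with support $x_1,\dots,x_k$, and work \'etale locally on $S$. Choose affine \'etale neighbourhoods $U_l\to X$ of the $x_l$ with \'etale maps $U_l\to\Aff^d_S$. A strict Henselisation of $S$ has infinite residue field, so after translations the marked points of the $U_l$ have distinct images in $\Aff^d_S$. Put $U=\coprod U_l$. The inverse image of $\Omega_{U\to X}\cap\Omega_{U\to\Aff^d_S}$ in $\Hilb^n_{U/S}$ has the required properties, by (\ref{charts}) and the proof of Theorem (\ref{whole}).
\end{proof}

\begin{thm}\label{main}
Let $X\to S$ be a smooth separated map of algebraic spaces, of relative dimension $d\geq1$. Assume that $S$ is flat over $\ZZ$ or over a field. Then, for every $n$, the ideal of the good component in $\Hilb^n_{X/S}$ is $\Ann(\CalD^d)$. In other words, the blow-up of $\Gamma^n_{X/S}$ in the ideal of norms is the closed subspace of $\Proj(\CalP(\CalO_X))$ defined by the annihilator of $\CalD^d$.
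\end{thm}

\begin{proof}
We must show that $\Ann(\CalD^m)\subseteq\Ann(\CalD^d)$ for all $m$. By Lemma (\ref{local}) and flat base change we may take $X=\Aff^d_A$, with $A$ equal to $\ZZ$ or a field, and work on a chart $\Spec(B)$ as in (\ref{chart}). Let $b\in B$ satisfy $\delta^mb=0$. By Lemma (\ref{border}) it lifts to an element $\tilde b\in P$.

Choose an admissible $W$. The scheme $W_e$ is integral and $\delta$ is non-zero on it, so $\tilde b\cdot1=0$ in $H^0(W_e,\CalO_{W_e})$. Applying the $P$-linear map of Proposition (\ref{trace}) gives $b\delta^d=0$. The last assertion follows from Theorem (\ref{whole}).
\end{proof}

The assumption on $S$ holds for every base over a field and for every integral base. We call a finite algebra over a field \emph{smoothable} if it defines a point of the good component of the Hilbert scheme of an affine space. It is well known that the choice of generators does not matter.

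\begin{cor}\label{criterion}
Let $E_0$ be a finite algebra over a field $k$, generated by $d\geq1$ elements. Then $E_0$ is smoothable if and only if it has a flat deformation, over a local Artinian $k$-algebra with residue field $k$, whose discriminant $\delta$ satisfies $\delta^d\neq0$.
\end{cor}

\begin{proof}
Let $R$ be the local ring of the Hilbert scheme of $\Aff^d_k$ at the point given by $E_0$. By the theorem, this point is on the good component if and only if $\CalD^dR\neq0$. By Krull's intersection theorem this holds if and only if $\CalD^d$ is non-zero in some Artinian quotient of $R$. Every deformation is induced from $R$, since the generators of $E_0$ can be lifted.
\end{proof}

\subsection{Singularities}
So far we have only used Proposition (\ref{trace}) on the section $1$. Using all of it gives the following uniform substitute for normality and the Cohen--Macaulay property.

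\begin{thm}\label{singularities}
Let $X$ be smooth and separated of dimension $d\geq1$ over $S=\Spec(k)$, with $k$ a field. For every $n$ the following hold.
\begin{enumerate}
\item The ideal $\CalD^d$ annihilates the quotient of the normalisation of $\CalO_{\good}$ by $\CalO_{\good}$.
\item Let $R$ be the strictly Henselian local ring of either $\good$ or $\Hilb^n_{X/S}$ at a closed point, and $\mathfrak m$ its maximal ideal. Then $\CalD^d$ annihilates $H^i_{\mathfrak m}(R)$ for all $i\neq nd$.
\end{enumerate}
\end{thm}

\begin{proof}
Both assertions are local in the \'etale topology. By Lemma (\ref{local}) we may work on a chart $\Spec(B)$ for $\Aff^d_k$, and with ordinary local rings. Let $\bar B$ be the quotient of $B$ that defines the good component. It is a domain of dimension $nd$, and for admissible $W$ the map $W_e\to\Spec(\bar B)$ is proper and surjective.

For (1), take $W$ normal. An element $b/b'$ of the normalisation of $\bar B$ is then a section of $\CalO_{W_e}$. Let $\bar\mu$ be the composite of $\mu$ with $B\to\bar B$. We have $b'\bar\mu(b/b')=\bar\mu(b)=b\delta^d$, and so $\delta^db/b'=\bar\mu(b/b')$ lies in $\bar B$.

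For (2), note that by Proposition (\ref{trace}) multiplication by $\delta^d$, on $B$ as well as on $\bar B$, factors through $\bar B\to\RG(W_e,\CalO_{W_e})$ in the derived category of $P$. It therefore suffices to choose $W$ so that
\begin{equation}\label{kill}
H^i_{\mathfrak m}(\bar B)\ra H^i_{\mathfrak m}\big(\RG(W_e,\CalO_{W_e})\big)
\end{equation}
is zero. The source vanishes if $i>nd$ or if the point is not on the good component, so assume that neither is the case.

In characteristic zero, take $W$ smooth and birational to $\Spec(\T)$. Then $W_e\to\Spec(\bar B)$ is generically finite, and the higher direct images of the canonical sheaf vanish (\cite{GR}). By duality the target of (\ref{kill}) is zero for $i<nd$.

In positive characteristic we use a theorem of Huneke and Lyubeznik (\cite[Theorem 2.1]{HL}). It states that a local domain of positive characteristic that is a quotient of a Gorenstein local ring has a finite extension domain to which its $i$'th local cohomology maps by zero, for any $i$ less than the dimension. Let $R'$ be such an extension of $\bar B_{\mathfrak m}$. Take for $W$ the normalisation of an admissible scheme in a finite extension of its function field containing $R'$. Then (\ref{kill}) factors through $H^i_{\mathfrak m}(R')$, and so is zero.
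\end{proof}

\begin{rem}
Smoothness cannot be dropped from Theorem (\ref{main}), even for $n=2$ and subschemes of the line. Let $X=\Spec(k[t]/(t^N))$, with $k$ of characteristic zero and $N\geq2$. The good component is empty. Let $at+b$ be the remainder of $t^N$ on division by $(t-x_1)(t-x_2)$. The Hilbert scheme is the spectrum of the ring of symmetric polynomials in $x_1,x_2$ modulo $(a,b)$, and $\delta=(x_1-x_2)^2$. Both $(x_1-x_2)a$ and $(x_1-x_2)b$ lie in $(x_1^N,x_2^N)$. So $\delta^c=0$ implies $(x_1-x_2)^{2c+1}\in(x_1^N,x_2^N)$, which forces $c\geq N-1$.
\end{rem}

\begin{rem}
Let $c(d)$ be the least exponent for which Theorem (\ref{main}) holds over the complex numbers for all $n$. For $d\leq2$ the Hilbert scheme equals its good component (\cite{fogarty}), so $c(d)=0$. For $d\geq3$ it does not when $n$ is large (\cite{iarrobino}), and we have
$$1\leq c(d)\leq d.$$
We do not know whether $c(d)$ is unbounded, nor whether $c(3)=1$.
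\end{rem}

\begin{thebibliography}{99}

\bibitem{ABM} M.~Alonso, J.~Brachat and B.~Mourrain, \emph{The Hilbert scheme of points and its link with border basis}, arXiv:0911.3503.

\bibitem{bhatt} B.~Bhatt, \emph{On the direct summand conjecture and its derived variant}, Invent. Math. \textbf{212} (2018), 297--317.

\bibitem{ES} T.~Ekedahl and R.~Skjelnes, \emph{Recovering the good component of the Hilbert scheme}, Ann. of Math. \textbf{179} (2014), 805--841; arXiv:math/0405073.

\bibitem{ercan} E.~Ercan, \emph{Counterexamples to Haiman's conjectures in every dimension greater than two}, arXiv:2611.41207.

\bibitem{fogarty} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem{GM} M.~Ga\l\k{a}zka and M.~Micha\l ek, \emph{Non-Gorenstein singularities of the smoothable component of the Hilbert scheme}, arXiv:2612.28277.

\bibitem{GR} H.~Grauert and O.~Riemenschneider, \emph{Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf komplexen R\"aumen}, Invent. Math. \textbf{11} (1970), 263--292.

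\bibitem{GLS} T.~S.~Gustavsen, D.~Laksov and R.~Skjelnes, \emph{An elementary, explicit, proof of the existence of Quot schemes of points}, Pacific J. Math. \textbf{231} (2007), 401--415.

\bibitem{haiman_catalan} M.~Haiman, \emph{$t,q$-Catalan numbers and the Hilbert scheme}, Discrete Math. \textbf{193} (1998), 201--224.

\bibitem{haiman_polygraphs} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem{HS} M.~Haiman and B.~Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. \textbf{13} (2004), 725--769.

\bibitem{HL} C.~Huneke and G.~Lyubeznik, \emph{Absolute integral closure in positive characteristic}, Adv. Math. \textbf{210} (2007), 498--504.

\bibitem{iarrobino} A.~Iarrobino, \emph{Reducibility of the families of $0$-dimensional schemes on a variety}, Invent. Math. \textbf{15} (1972), 72--77.

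\bibitem{LaT} D.~Laksov and A.~Thorup, \emph{A determinantal formula for the exterior powers of the polynomial ring}, Indiana Univ. Math. J. \textbf{56} (2007), 825--845.

\bibitem{LT} J.~Lipman and B.~Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem{MMRS} L.~Ma, P.~M.~McDonald, Rebecca R.G. and K.~Schwede, \emph{The Brian\c{c}on--Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings}, arXiv:2510.11540.

\bibitem{rydh} D.~Rydh, \emph{Families of zero-cycles and divided powers: I. Representability}, arXiv:0803.0618.

\bibitem{RS} D.~Rydh and R.~Skjelnes, \emph{An intrinsic construction of the principal component of the Hilbert scheme}, J. London Math. Soc. \textbf{82} (2010), 459--481.

\end{thebibliography}

\end{document}
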